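\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs,hyperref}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IX}{\mathbb{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lf}{\widetilde{L}_{v,\theta}}
\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp conditions for Feynman path integrals on graphs]{Feynman path integrals on infinite weighted graphs: necessary and sufficient conditions}
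\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the path integral formula of G\"uneysu and Keller for the unitary group $\exp(-itL_{v,\theta})$ on a weighted graph holds as soon as its integrand is integrable, with no assumption on the potentials $v,\theta$. When integrability fails, no complex measure on path space has Feynman's finite dimensional distributions. We then determine the graphs on which the formula holds as an improper integral, for all times and all potentials. They are those which carry a function $\rho\geq0$ with finite sublevel sets and
$$
\sum_{x,y}b(x,y)\,|\rho(x)-\rho(y)|\,|f(x)f(y)|\leq\|f\|^2 .
$$
The same condition is necessary and sufficient for all magnetic Schr\"odinger operators on the graph to be essentially self-adjoint.
\end{abstract}

\maketitle

\section{Introduction}

In the continuum, the analogy between the Feynman-Kac formula and Feynman's sum over histories fails at the level of measure theory: by a theorem of Cameron \cite{Cam}, the kernels of $\exp(it\Delta)$ do not generate a complex measure on path space. On a finite configuration space there is no such obstruction \cite{Tho}, and complex measures on jump paths have long been used to represent Schr\"odinger evolutions \cite{Mas,Kol}. Infinite weighted graphs lie between these two situations. \emph{In this paper we determine exactly when they admit a Feynman path integral.}\vspace{2mm}

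Let $(X,b,m)$ be a connected weighted graph, not necessarily locally finite. For an electric potential $v$ and a magnetic potential $\theta$, consider
\begin{align}\label{formal}
\Lf f(x)=\frac1{m(x)}\sum_{y\in X}b(x,y)\big(f(x)-e^{i\theta(x,y)}f(y)\big)+v(x)f(x).
\end{align}
The most general path integral for such operators that we know of is due to G\"uneysu and Keller \cite[Theorem 4.1]{GK}. It reads
\begin{align}\label{fpi}
\exp(-itL_{v,\theta})(x,y)=\frac1{m(y)}\IE_x\big[1_{\{\IX_t=y\}}\Phi_t\big],
\end{align}
where $\IX$ is the minimal jump process of the graph, $N_t$ counts its jumps, $\deg$ is the weighted degree, and
\begin{align}\label{weight}
\Phi_t:=i^{N_t}\exp\Big(i\int_0^t\theta(d\IX_s)-i\int_0^t(v+\deg)(\IX_s)\,ds+\int_0^t\deg(\IX_s)\,ds\Big).
\end{align}
They assume that the forms of $\Lf$ and of $\widetilde L_{-\deg,0}$ are closable and bounded from below. The second assumption amounts to boundedness of the adjacency operator (Remark \ref{compare}). For a graph with standard weights, it means bounded degree.

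Our first result, Theorem \ref{main}, removes both assumptions.
\begin{itemize}
\item If the integrand in (\ref{fpi}) is integrable for one triple $(t,x,y)$ with $t>0$, then $\Lf$ is essentially self-adjoint and (\ref{fpi}) holds for this triple. The potentials are arbitrary.
\item If it is not integrable, then no complex measure on path space has the required finite dimensional distributions, whichever self-adjoint extension is chosen.
\end{itemize}
The two cases are separated by a critical time $T\in[0,\infty]$ which depends only on the graph. If $\deg(x)\leq C|x|+D$, with $|x|$ the combinatorial distance to a root, then $T\geq\pi/C$, and the constant $\pi$ is optimal.

Beyond the critical time one can only ask for an improper integral,
\begin{align}\label{improper}
\exp(-itL)(x,y)=\lim_{k\to\infty}\frac1{m(y)}\IE_x\big[1_{\{\IX_t=y,\ t<\tau_{W_k}\}}\Phi_t\big],
\end{align}
where the finite sets $W_k$ exhaust $X$ and $\tau_W$ is the exit time from $W$. For closable semibounded forms, (\ref{improper}) follows from \cite[Propositions 4.6 and 4.9]{GK}. Our second result, Theorem \ref{main2}, characterizes the graphs on which it holds for \emph{all} potentials and exhaustions. They are the graphs with the property displayed in the abstract, which we call the Carleman property. They are also the graphs on which every $\Lf$ is essentially self-adjoint.

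On a half-line, this property is Carleman's classical condition for Jacobi matrices. Sufficient conditions of this type for essential self-adjointness were given by Jorgensen \cite{Jor} and, on locally finite graphs, by Gol\'enia and Schumacher \cite[Proposition 1.1]{GS}, whose commutator argument we use for sufficiency. See \cite{Sch,Mil} for criteria which involve the potential. The main point of Theorem \ref{main2} is necessity on an arbitrary graph, which to our knowledge is new. If the Carleman property fails, a minimax argument yields a square summable amplitude that can carry a current to infinity. We build a family of potentials from this current and show that, for some member of the family, the finite volume evolutions have no unitary limit. This uses a result on cuts in infinite networks, proved in the appendix.

\section{The setting}

\subsection{Weighted graphs}

A \emph{weighted graph} $(X,b,m)$ consists of a countable set $X$, a function $m:X\to(0,\infty)$, and a symmetric function $b:X\times X\to[0,\infty)$ with zero diagonal such that
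$$
\deg(x):=\frac1{m(x)}\sum_yb(x,y)<\infty\quad\text{for all }x\in X.
$$
We write $x\sim y$ if $b(x,y)>0$. We assume throughout that the graph is connected; in general, the operators and path integrals split over the components. An \emph{exhaustion} is an increasing sequence of finite sets with union $X$. The finitely supported functions are denoted by $C_c(X)$.

We state our results in $\ell^2(X,m)$, but prove them in the unweighted space $\ell^2:=\ell^2(X)$, using the unitary map $f\mapsto\sqrt m f$. From now on, $\as{\cdot,\cdot}$ (linear in the first slot) and $\|\cdot\|$ refer to $\ell^2$. We write $e_x:=1_{\{x\}}$ and $\ell^2_+:=\{u\in\ell^2:u\geq0\}$. Put
$$
a(x,y):=\frac{b(x,y)}{\sqrt{m(x)m(y)}},
$$
let $a_n(x,y)\in[0,\infty]$ be the entries of the $n$-th power of this matrix, and define
\begin{align}\label{G}
G_t(x,y):=\frac1{\sqrt{m(x)m(y)}}\sum_{n=0}^\infty\frac{t^n}{n!}a_n(x,y)\in[0,\infty],\quad t>0.
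\end{align}
Given $x,y,x',y'$, connectedness provides $k\in\IN$ and $c>0$ with $a_{n+k}(x,y)\geq c\,a_n(x',y')$ for all $n$. Hence the radius of convergence of (\ref{G}), taken to be zero if some coefficient is infinite, is independent of $x,y$. We call it the \emph{critical time} $T$.

\begin{definition}
The graph has the \emph{Carleman property} if there is a function $\rho:X\to[0,\infty)$ such that $\{\rho\leq R\}$ is finite for every $R$ and
\begin{align}\label{carl}
\sum_{x,y}a(x,y)|\rho(x)-\rho(y)|\,u(x)u(y)\leq\|u\|^2\quad\text{for all }u\in\ell^2_+.
\end{align}
\end{definition}

For $u\in\ell^2_+$ and $Y,Z\subseteq X$ we define capacities and perimeters by
$$
c_u(x,y):=a(x,y)u(x)u(y),\quad c_u(Y,Z):=\sum_{x\in Y,\,y\in Z}c_u(x,y),\quad P_u(Y):=c_u(Y,X\setminus Y).
$$
An edge by edge comparison gives
\begin{align}\label{submod}
P_u(Y\cup Z)+P_u(Y\cap Z)\leq P_u(Y)+P_u(Z).
\end{align}

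\subsection{Magnetic Schr\"odinger operators and their realizations}

By \emph{potentials} we mean a function $v:X\to\IR$ and an antisymmetric function $\theta:\{b>0\}\to\IR$. In $\ell^2$, the expression (\ref{formal}) becomes
$$
\cH=V-A_\theta,\qquad V:=v+\deg,\qquad A_\theta f(x):=\sum_{y\sim x}a(x,y)e^{i\theta(x,y)}f(y).
$$
Note that $V$ is an arbitrary real function, and that $-\cH$ is again of this form. For finite $W$ we put $H_W:=1_W\cH1_W$, a bounded self-adjoint operator in $\ell^2$, and $A_W:=1_WA_0 1_W$.

The expression $\cH$ maps $C_c(X)$ into $\ell^2$ if and only if
\begin{align}\tag{F}\label{F}
a(x,\cdot)\in\ell^2\quad\text{for all }x\in X.
\end{align}
In this case $\cH|_{C_c(X)}$ is symmetric, and its adjoint is $\cH$ on $\{u\in\ell^2:\cH u\in\ell^2\}$. We call $\Lf$ \emph{essentially self-adjoint} if (\ref{F}) holds and $\Lf|_{C_c(X)}$ has a self-adjoint closure. This closure is denoted by $L_{v,\theta}$.

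Our nonexistence result covers a larger class of operators. A self-adjoint operator $L$ in $\ell^2(X,m)$ is a \emph{weak realization} of $\Lf$ if
\begin{align}\label{weak}
\lim_{s\searrow0}\frac{\exp(-isL)f(x)-f(x)}{s}=-i\Lf f(x)\quad\text{for all }f\in C_c(X),\ x\in X.
\end{align}
Under (\ref{F}), every self-adjoint extension of $\Lf|_{C_c(X)}$ is a weak realization. With or without (\ref{F}), so is the operator of any closed semibounded form $Q$ which extends
$$
Q^{(c)}_{v,\theta}(f,g):=\sum_x\Lf f(x)\overline{g(x)}m(x),\quad f,g\in C_c(X).
$$
Indeed, by the spectral theorem, the matrix element of $\exp(-isL)$ between vectors $f,g$ of the form domain has derivative $-iQ(f,g)$ at $s=0$.

\begin{remark}\label{compare}
In $\ell^2$, the form $Q^{(c)}_{-\deg,0}$ is $f\mapsto-\sum a(x,y)f(y)\overline{f(x)}$. Since $a\geq0$, testing with $|f|$ shows that it is bounded from below if and only if $A_0$ is a bounded operator. So under the assumptions of \cite{GK} we have $T=\infty$, and $G_t$ is the kernel of $\exp(-tL_{-\deg,0})$. Moreover, if $\Lf$ is essentially self-adjoint and semibounded, its closure is the operator defined by forms in \cite{GK}.
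\end{remark}

\section{The jump process}

Under $\IP_x$, the process $\IX$ starts at $x$ and jumps from $z$ to $z'$ at the rate $b(z,z')/m(z)$. If its jump times accumulate, it is sent to a cemetery and stays there; see \cite[Section 3]{GKS} for the construction. On $\{\IX_t\in X\}$, the number $N_t$ of jumps up to time $t$ is finite. If $N_t=n$, the path is described by the vertices $x=x_0\sim\dots\sim x_n$ which it visits and the times $s_0,\dots,s_n$ which it spends there, where $s_0+\dots+s_n=t$. In (\ref{weight}) we then have
$$
\int_0^t\theta(d\IX_s):=\sum_{k=1}^n\theta(x_{k-1},x_k).
$$
We set $\Phi_t:=0$ on $\{\IX_t\notin X\}$ and $\tau_W:=\inf\{s\geq0:\IX_s\notin W\}$.

By construction, the law of $(x_k,s_k)_{k\leq n}$ on $\{N_t=n\}$ has the density
\begin{align}\label{density}
\prod_{k=1}^n\frac{b(x_{k-1},x_k)}{m(x_{k-1})}\prod_{k=0}^ne^{-s_k\deg(x_k)}
=\sqrt{\frac{m(x_n)}{m(x_0)}}\prod_{k=1}^na(x_{k-1},x_k)\prod_{k=0}^ne^{-s_k\deg(x_k)}.
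\end{align}
The reference measure is counting measure times the measure $ds_1\cdots ds_n$ on the simplex, which has total mass $t^n/n!$.

\section{The Feynman path integral formula}

\subsection{Statement}

Kernels of bounded operators in $\ell^2(X,m)$ are taken with respect to $m$, so that $Bf(x)=\sum_yB(x,y)f(y)m(y)$. Let $L$ be self-adjoint, $t>0$ and $x,y\in X$. A \emph{Feynman measure} for $(L,t,x,y)$ is a complex measure $\mu$ on the product $\sigma$-algebra of $X^{[0,t]}$ such that
\begin{align}\label{fdd}
\mu\{\omega:\omega(t_k)=x_k,\ 0\leq k\leq l\}=\frac1{m(y)}\prod_{k=1}^l\exp\big(-i(t_k-t_{k-1})L\big)(x_{k-1},x_k)\,m(x_k)
\end{align}
whenever $0=t_0<\dots<t_l=t$, $x_0=x$ and $x_l=y$.

\begin{thm}\label{main}\emph{(Proper path integral)} Let $v,\theta$ be arbitrary potentials, and let $t>0$ and $x,y\in X$. The following are equivalent.
\begin{itemize}
\item[(i)] $G_t(x,y)<\infty$.
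\item[(ii)] $1_{\{\IX_t=y\}}\Phi_t$ is $\IP_x$-integrable.
\item[(iii)] For some weak realization $L$ of $\Lf$ there is a Feynman measure for $(L,t,x,y)$.
\end{itemize}
If they hold, then $\Lf$ is essentially self-adjoint, and
$$
\exp(-itL_{v,\theta})(x,y)=\frac1{m(y)}\IE_x\big[1_{\{\IX_t=y\}}\Phi_t\big],\qquad|\exp(-itL_{v,\theta})(x,y)|\leq G_t(x,y).
$$
\end{thm}

The conditions hold for $t<T$ and fail for $t>T$, and the theorem also decides the case $t=T$. By Remark \ref{compare}, it contains both the formula and the Kato-Simon estimate of \cite{GK}.

\begin{thm}\label{main2}\emph{(Improper path integral)} The following are equivalent.
\begin{itemize}
\item[(i)] The graph has the Carleman property.
\item[(ii)] $\Lf$ is essentially self-adjoint for all potentials $v,\theta$.
\item[(iii)] For all potentials $v,\theta$ there is a self-adjoint operator $L$ in $\ell^2(X,m)$ such that \eqref{improper} holds for every exhaustion $(W_k)$, all $t\geq0$ and all $x,y\in X$.
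\end{itemize}
If they hold, the operator in \emph{(iii)} is $L_{v,\theta}$.
\end{thm}

Unlike Theorem \ref{main}, this result concerns all potentials at once; it is not a criterion for a single pair $(v,\theta)$. Together, the two theorems show that $T>0$ implies the Carleman property. The critical time can be estimated from the degree.

\begin{prop}\label{time}
Let $|x|$ be the combinatorial distance from $x$ to a vertex $o$. If $\deg(x)\leq C|x|+D$ for all $x$, with constants $C,D>0$, then $T\geq\pi/C$.
\end{prop}

\begin{proof}
We use exponential weights, as in Davies' method for heat kernels. Let $t<\pi/C$. Since $\int_\IR d\phi/\cosh\phi=\pi$, the equation $\phi'=-C\cosh\phi$ has a real solution on $[0,t]$. For finite $W\ni o$ put $g_s:=e^{\phi(s)|\cdot|}e^{sA_W}e_o\geq0$. The inequality of arithmetic and geometric means gives $\sum a(x,y)g(x)g(y)\leq\sum\deg(x)g(x)^2$. Hence
\begin{align*}
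\frac12\frac d{ds}\|g_s\|^2&=\phi'\sum_x|x|g_s(x)^2+\sum_{x,y}a(x,y)\cosh\big((|x|-|y|)\phi\big)g_s(x)g_s(y)\\
&\leq\sum_x\big(\phi'|x|+\deg(x)\cosh\phi\big)g_s(x)^2\leq D\cosh(\phi)\|g_s\|^2 .
\end{align*}
So $\as{e^{tA_W}e_o,e_o}\leq\|g_t\|$ is bounded uniformly in $W$, and $G_t(o,o)<\infty$ by monotone convergence.
\end{proof}

\begin{example}
Let $X=\{0,1,2,\dots\}$ and $m=1$, with edges $b(n-1,n)=\beta_n>0$. Condition (\ref{carl}) forces $|\rho(n)-\rho(n-1)|\leq1/\beta_n$, and it holds if these increments equal $1/(2\beta_n)$. So the Carleman property means $\sum1/\beta_n=\infty$. The following cases show all the possible regimes. None of them satisfies the assumptions of \cite{GK}.

1. If $\beta_n=n^\alpha$ with $0<\alpha<1$, then $T=\infty$ by Proposition \ref{time}. Thus (\ref{fpi}) always holds.

2. If $\beta_n=n$, then $g_t(n):=\tan^n(t)/\cos(t)$ solves $\partial_tg=A_0g$ with $g_0=e_0$. Its Taylor series is therefore $G_t(n,0)$, and $T=\pi/2$. As $\deg(n)=2n+1$, Proposition \ref{time} is sharp. Even for the free Laplacian, a Feynman measure with endpoint $0$ exists exactly when $t<\pi/2$.

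3. If $\beta_n=n\log(n+1)$, then $a_{2n}(0,0)\geq(\beta_1\cdots\beta_n)^2$ gives $T=0$. There is never a Feynman measure, but (\ref{improper}) always holds.

4. If $\beta_n=n^\alpha$ with $\alpha>1$, then (\ref{improper}) also fails for some potentials.
\end{example}

Example \ref{magn} below shows that one cannot restrict to $\theta=0$ in Theorem \ref{main2}.

\subsection{Finite subgraphs}

The first identity of the next lemma is \cite[Proposition 4.6]{GK}. We include a short proof by the Dyson series.

\begin{lemma}\label{finite}
For $t>0$, finite $W$ and $x,y\in W$ one has
\begin{align*}
\frac1{m(y)}\IE_x\big[1_{\{\IX_t=y,\ t<\tau_W\}}\Phi_t\big]=\frac{\as{e^{-itH_W}e_y,e_x}}{\sqrt{m(x)m(y)}},\qquad
\frac1{m(y)}\IE_x\big[1_{\{\IX_t=y\}}|\Phi_t|\big]=G_t(x,y).
\end{align*}
In particular, $|\as{e^{-itH_W}e_y,e_x}|\leq\sum_nt^na_n(x,y)/n!$.
\end{lemma}

\begin{proof}
The factor $|\Phi_t|=\prod_ke^{s_k\deg(x_k)}$ cancels the last product in (\ref{density}). This gives the second identity. For the first one, the same cancellation identifies the contribution of $\{N_t=n\}$, multiplied by $\sqrt{m(x)m(y)}$, with the $(x,y)$ entry of
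$$
i^n\int e^{-is_0V}Be^{-is_1V}\cdots Be^{-is_nV}\,ds_1\cdots ds_n,\qquad B:=1_WA_\theta1_W .
$$
This is the $n$-th term of the Dyson series for $e^{-it(V-B)}$ on $\ell^2(W)$.
\end{proof}

\begin{lemma}\label{core}
If $\Lf$ is essentially self-adjoint, then \eqref{improper} holds with $L=L_{v,\theta}$ for every exhaustion and all $t\geq0$, $x,y\in X$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of $\cH|_{C_c(X)}$. On the common core $C_c(X)$ we have $H_{W_k}f\to Hf$. This implies strong resolvent convergence, and hence strong convergence of the unitary groups \cite[Theorems VIII.25(a) and VIII.21]{RS}. Now apply Lemma \ref{finite}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The following lemma is a variant of Nelson's analytic vector theorem \cite{Nel}. Analyticity is required only for the adjacency matrix, so the potentials play no role.

\begin{lemma}\label{analytic}
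If $T>0$, then $\Lf$ is essentially self-adjoint for all $v,\theta$.
\end{lemma}

\begin{proof}
Fix $0<2s<t<T$ and $x\in X$. For some $C<\infty$ and all $n$,
$$
\|a_n(x,\cdot)\|^2=a_{2n}(x,x)\leq C\,(2n)!\,t^{-2n}\leq C\,(n!)^2(2/t)^{2n}.
$$
Thus (\ref{F}) holds, and $M_x:=\sum_ns^n\|a_{n+1}(x,\cdot)\|/n!$ is finite.

Since $\cH$ may be replaced by $-\cH$, it suffices to show that $u\in\ell^2$ and $\cH u=iu$ imply $u=0$. For finite $W\ni x$ we have $H_W1_Wu=i1_Wu+r$, where $r:=1_WA_\theta(1_{X\setminus W}u)$. Therefore
$$
e^{-s}e^{-isH_W}1_Wu-1_Wu=-i\int_0^se^{-\sigma}e^{-i\sigma H_W}r\,d\sigma .
$$
By Lemma \ref{finite}, the value of the right hand side at $x$ has modulus at most
$$
s\sum_n\frac{s^n}{n!}\sum_{z\notin W}a_{n+1}(x,z)|u(z)|\leq sM_x\|1_{X\setminus W}u\|.
$$
So $e^{-s}e^{-isH_W}1_Wu\to u$ pointwise along an exhaustion. Fatou's lemma gives $\|u\|\leq e^{-s}\|u\|$, and $u=0$.
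\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{finite} shows that (i) and (ii) are equivalent. Assume them. Then $T\geq t>0$, so Lemmas \ref{analytic} and \ref{core} give essential self-adjointness and (\ref{improper}). A path in $\{\IX_t=y\}$ visits only finitely many vertices up to time $t$. Dominated convergence therefore turns (\ref{improper}) into (\ref{fpi}), and the estimate follows.

To obtain (iii), let $\mu$ be the image of the complex measure $m(y)^{-1}1_{\{\IX_t=y\}}\Phi_t\,d\IP_x$ under $\IX|_{[0,t]}$. Insert the additional factor $1_{\{t<\tau_W\}}$. Since the weight is multiplicative in time, the Markov property and Lemma \ref{finite} yield (\ref{fdd}) for the operator corresponding to $H_W$. Letting $W$ exhaust $X$ gives (\ref{fdd}) for $L_{v,\theta}$.

Finally, assume (iii). As in Cameron's argument, we bound the total variation of $\mu$ from below. Let $H$ be the operator in $\ell^2$ which corresponds to $L$, and fix a finite $W\ni x,y$. By (\ref{weak}), and since $V$ is real,
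$$
M_s:=\big(|\as{e^{-isH}e_{z'},e_z}|\big)_{z,z'\in W}=I+sA_W+o(s)\quad\text{as }s\searrow0 .
$$
Take $t_k=kt/l$ in (\ref{fdd}) and sum the absolute values over $x_1,\dots,x_{l-1}\in W$. This gives
$$
\sqrt{m(x)m(y)}\;|\mu|\big(X^{[0,t]}\big)\geq\as{(M_{t/l})^le_y,e_x}\longrightarrow\as{e^{tA_W}e_y,e_x}\quad\text{as }l\to\infty .
$$
By monotone convergence in $W$, we get $G_t(x,y)\leq|\mu|(X^{[0,t]})<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}: sufficiency of the Carleman property}\label{suff}

Assume (i). By (\ref{carl}), the nonnegative symmetric matrix $a(x,y)|\rho(x)-\rho(y)|$ is bounded on $\ell^2$, so its rows lie in $\ell^2$. For fixed $x$ we have $|\rho(x)-\rho(y)|\geq1$ for all but finitely many $y$. Hence (\ref{F}) holds.

Let $u\in\ell^2$ satisfy $\cH u=iu$, and let $\chi\in C_c(X)$ be real. Taking the imaginary part of $\as{\cH u,\chi u}$ gives
\begin{align}\label{comm}
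\sum_x\chi(x)|u(x)|^2=\frac i2\sum_{x\sim y}a(x,y)e^{i\theta(x,y)}\big(\chi(x)-\chi(y)\big)\overline{u(x)}u(y),
\end{align}
where all sums converge absolutely by (\ref{F}). For $\chi=(1-\rho/R)_+$, the right hand side has modulus at most $\|u\|^2/(2R)$. Letting $R\to\infty$ gives $u=0$. The same applies to $-\cH$, which proves (ii).

By Lemma \ref{core}, (ii) implies (iii) with $L=L_{v,\theta}$.\qed

\begin{remark}
An extension of (\ref{fpi}) to covariant Schr\"odinger operators is asked for in \cite{GK}. There, each vertex carries a finite dimensional Hilbert space $F_x$, the potential $V(x)$ is self-adjoint on $F_x$, and $e^{i\theta(x,y)}$ is replaced by a unitary $U_{xy}=U_{yx}^{-1}:F_y\to F_x$. Define
$$
\Phi_t:=i^ne^{\int_0^t\deg(\IX_s)ds}\,e^{-is_0V(x_0)}U_{x_0x_1}e^{-is_1V(x_1)}\cdots U_{x_{n-1}x_n}e^{-is_nV(x_n)}\quad\text{on }\{N_t=n\}.
$$
The norm of $\Phi_t$ is unchanged. So Lemmas \ref{finite}--\ref{analytic} and the preceding argument apply with norms in place of absolute values. For all such operators, (\ref{fpi}) holds whenever $G_t(x,y)<\infty$, and (\ref{improper}) holds under the Carleman property.
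\end{remark}

\subsection{Proof of Theorem \ref{main2}: necessity of the Carleman property}

Assume (iii), and let $H$ be the operator in $\ell^2$ which corresponds to $L$. By Lemma \ref{finite}, and by taking adjoints, $e^{-itH_{W_k}}\to e^{-itH}$ weakly for all real $t$. All these operators are unitary, so the convergence is strong. Taking Laplace transforms gives the following statement.
\begin{itemize}
\item[(R)] For all $V,\theta$ there is a self-adjoint $H$ such that $(H_{W_k}-is)^{-1}\to(H-is)^{-1}$ strongly, for every exhaustion $(W_k)$ and every $s>0$.
\end{itemize}
We deduce the Carleman property from (R) by means of three lemmas. The first is needed only for graphs which are not locally finite.

\begin{lemma}\label{rows}
\emph{(R)} implies \eqref{F}.
\end{lemma}

\begin{proof}
Suppose that $a(o,\cdot)\notin\ell^2$. We first find $\sigma:X\to\{\pm1\}$ with
\begin{align}\label{indep}
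\sigma a(o,\cdot)\notin\ell^2+\operatorname{span}\{a(x,\cdot):x\neq o\}.
\end{align}
Choose disjoint finite sets $B_n$ with $\|1_{B_n}a(o,\cdot)\|\geq1$, and an uncountable family of infinite sets $I\subseteq\IN$ with pairwise finite intersections. The functions $\sum_{n\in I}1_{B_n}a(o,\cdot)$ are linearly independent modulo $\ell^2$, and each is the mean of two functions of the form $\sigma a(o,\cdot)$. The space in (\ref{indep}) has at most countable dimension modulo $\ell^2$, so a suitable $\sigma$ exists. Choose $\theta$ with $e^{i\theta(o,y)}=\sigma(y)$, and with $\theta=0$ on the edges not containing $o$. Then $A_\theta$ is a real matrix.

Suppose that $V$ has been defined on a finite set $W\ni o$, and let $\eps>0$. There is a real $f\in C_c(X\setminus W)$ with
$$
\|f\|<\eps,\qquad\|1_WA_\theta f+e_o\|<\eps .
$$
Otherwise, some $(g,h)\in\ell^2(X\setminus W)\oplus\ell^2(W)$ with $h(o)\neq0$ would be orthogonal to all pairs $(f,1_WA_\theta f)$. This means $A_\theta h=-g$ on $X\setminus W$, contradicting (\ref{indep}).

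Put $W':=W\cup\supp f$, and define $V:=(A_\theta f)/f$ on $\supp f$. Then $H_{W'}f=-1_WA_\theta f$, so $\|(H_{W'}-i)f-e_o\|<2\eps$. It follows that $\|(H_{W'}-i)^{-1}e_o\|<3\eps$.

Now add to $W'$ the first missing vertex of a fixed enumeration of $X$, set $V=0$ there, and repeat with $\eps/2$. This produces a potential $V$ and an exhaustion along which $(H_{W_k}-i)^{-1}e_o\to0$. Since resolvents are injective, (R) fails.
\end{proof}

\begin{lemma}\label{current}
Suppose that \eqref{F} holds and the Carleman property fails. Then there are a vertex $o$, a strictly positive $u\in\ell^2$, an exhaustion $(W_k)$ with $o\in W_1$, and an antisymmetric $j:X\times X\to\IR$ such that
$$
C:=\sup_kP_u(W_k)<\infty,\qquad|j|\leq c_u,\qquad\sum_yj(x,y)=e_o(x)\quad\text{for all }x\in X.
$$
\end{lemma}

\begin{proof}
We claim that for some $o\in X$ and $u\in\ell^2_+$,
\begin{align}\label{poscut}
\inf\{P_u(W):W\text{ finite},\ o\in W\}>0 .
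\end{align}
Suppose not. By (\ref{submod}), for every $u\in\ell^2_+$, each finite set $K$ is then contained in finite sets of arbitrarily small perimeter. Consider
$$
\Psi(\chi,p):=\sum_{x,y}a(x,y)|\chi(x)-\chi(y)|\sqrt{p(x)p(y)}
$$
for $\chi\in C_c(X)$ with $1_K\leq\chi\leq1$, and for $p\geq0$ with $\sum p\leq1$. These $p$ form a convex set which is compact under pointwise convergence. The function $\Psi$ is convex in $\chi$ and concave in $p$. It is also continuous in $p$, because by (\ref{F}) and the Cauchy-Schwarz inequality the series converges uniformly in $p$. These are the hypotheses of Fan's minimax theorem \cite{Fan}. Since $\Psi(1_W,p)=2P_{\sqrt p}(W)$, we obtain
$$
\inf_\chi\max_p\Psi(\chi,p)=\max_p\inf_\chi\Psi(\chi,p)=0 .
$$
Let $K$ run through an exhaustion $(K_n)_{n\geq1}$, and choose $\chi_n$ with $\max_p\Psi(\chi_n,p)\leq2^{-n}$. Then $\rho:=\sum_n(1-\chi_n)$ is finite everywhere and satisfies (\ref{carl}). Moreover, $\rho\geq N$ outside the finite set $\bigcup_{n\leq N}\supp\chi_n$. This contradicts our assumption and proves (\ref{poscut}).

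By Theorem \ref{thin} in the appendix, we may take $u$ strictly positive, with the infimum in (\ref{poscut}) at least $1$, and with bounded perimeters along an exhaustion $(W_k)$.

By (\ref{F}), $\sum_yc_u(x,y)<\infty$ for every $x$. Merging $X\setminus W_k$ into one sink thus gives a finite network in which every cut between $o$ and the sink has capacity at least $1$. The max-flow min-cut theorem provides a unit flow. Split the flow from $x$ into the sink among the vertices $y\notin W_k$ in proportion to $c_u(x,y)$. We get an antisymmetric $j_k$ with $|j_k|\leq c_u$ and $\sum_yj_k(x,y)=e_o(x)$ on $W_k$. By dominated convergence, any pointwise subsequential limit $j$ has the required properties.
\end{proof}

Fix data as in Lemma \ref{current}, and let $\Xi:=[1,2]^X$ carry the product topology. For $\eta\in\Xi$ define potentials by
$$
\theta_\eta(x,y):=\arcsin\frac{j(x,y)}{c_{\eta u}(x,y)},\qquad V_\eta(x):=\frac1{(\eta u)(x)^2}\sum_y\sqrt{c_{\eta u}(x,y)^2-j(x,y)^2}.
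$$
Write $\cH^\eta$ and $H^\eta_W$ for the resulting operators. Since $c_{\eta u}e^{i\theta_\eta}=(c_{\eta u}^2-j^2)^{1/2}+ij$, we have
\begin{align}\label{state}
\cH^\eta(\eta u)=-\frac{i\,e_o}{(\eta u)(o)} .
\end{align}
This already shows that $\cH^\eta$ is not essentially self-adjoint, because $\as{\cH^\eta(\eta u),\eta u}=-i$. To contradict (R), put
$$
s:=u(o)^{-2},\qquad g_k(\eta):=(H^\eta_{W_k}-is)^{-1}1_{W_k}\eta u .
$$
By dominated convergence, each $g_k:\Xi\to\ell^2$ is continuous. For $\lambda\in[1,2]$, let $\eta^{k,\lambda}$ be equal to $\eta$ on $W_k$ and to $\lambda$ elsewhere. The next lemma shows that the influence of $\lambda$ does not decay as $k\to\infty$.

\begin{lemma}\label{osc}
There is $\delta>0$ such that, for all $k$ and all $\eta\in\Xi$,
$$
\max_{\lambda\in[1,2]}\|g_k(\eta^{k,\lambda})-g_k(\eta^{k,1})\|\geq\delta .
$$
\end{lemma}

\begin{proof}
We work in $\ell^2(W)$, where $W:=W_k$. Put $f:=1_W\eta u$ and
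$$
w(x):=u(x)^{-2}\sum_{y\notin W}c_u(x,y),\quad\text{so that}\quad\sum_{W}wu^2=P_u(W)\leq C .
$$

Step 1: Continuation to complex $\lambda$. The operator on $W$ belonging to $\eta^{k,\lambda}$ is $H(\lambda)=H_*+B_\lambda$. Here $H_*$ is self-adjoint and independent of $\lambda$, and $B_\lambda$ is multiplication by
$$
B_\lambda(x)=\frac1{\eta(x)u(x)^2}\sum_{y\notin W,\,y\sim x}c_u(x,y)\sqrt{\lambda^2-q_{xy}^2},\qquad q_{xy}:=\frac{|j(x,y)|}{\eta(x)c_u(x,y)}\in[0,1].
$$
With the principal square root, $B_\lambda$ extends continuously to the square
$$
\Lambda:=\{1\leq\Re\lambda\leq2,\ -1\leq\Im\lambda\leq0\}.
$$
It is holomorphic in the interior, and $\Im B_\lambda\leq0$. Hence $g(\lambda):=(H(\lambda)-is)^{-1}f$ has the same regularity, and
$$
\|g(\lambda)\|\leq\|f\|/s\leq2\|u\|/s .
$$
At the center $\lambda_0:=(3-i)/2$, the root $\zeta=(\lambda_0^2-q_{xy}^2)^{1/2}$ satisfies $|\zeta|\leq2$, $\Re\zeta>0$ and $\Re\zeta\,\Im\zeta=-3/4$. Thus $-\Im\zeta\geq3/8$, and
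\begin{align}\label{Bbounds}
|B_1|\leq w,\qquad|B_{\lambda_0}|\leq2w,\qquad-\Im B_{\lambda_0}\geq\tfrac3{16}w .
\end{align}

Step 2: The vector $g:=g(\lambda_0)$ is not small at the boundary of $W$. Applying (\ref{state}) to $\eta^{k,1}$ gives
$$
(H(1)+is)f=i\big(sf-e_o/f(o)\big)+r,\qquad|r|\leq wu .
$$
By the choice of $s$,
$$
\|sf-e_o/f(o)\|^2=s^2\|f\|^2-2s+f(o)^{-2}\leq s^2\|f\|^2-s .
$$
Using (\ref{Bbounds}) and $f\leq2u$, we find
\begin{align*}
\|f\|^2&=\as{g,(H(1)+is)f}+\as{(B_{\lambda_0}-B_1)g,f}\\
&\leq\|f\|\sqrt{\|f\|^2-1/s}+7\sum_Wwu|g|
\leq\|f\|^2-\frac1{2s}+7\sqrt C\Big(\sum_Ww|g|^2\Big)^{1/2}.
\end{align*}
Therefore $\sum_Ww|g|^2\geq(14s)^{-2}C^{-1}$.

Step 3: Return to real $\lambda$. Put $\Delta(h):=\Im\as{h,f}-s\|h\|^2$. The equation for $g(\lambda)$ gives
$$
\Delta(g(\lambda))=\sum_W(-\Im B_\lambda)|g(\lambda)|^2 .
$$
So $\Delta(g(1))=0$, whereas $\Delta(g(\lambda_0))\geq\frac3{16}(14s)^{-2}C^{-1}$. On the ball of radius $\|f\|/s$, the function $\Delta$ is Lipschitz with constant $3\|f\|\leq6\|u\|$. Hence $\|g(\lambda_0)-g(1)\|\geq\delta_1$, where $\delta_1>0$ depends only on $u$ and $C$.

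Choose a unit vector $h$ such that $F(\lambda):=\as{g(\lambda)-g(1),h}$ satisfies $|F(\lambda_0)|\geq\delta_1$. The maximum principle on $\Lambda$, applied to $\prod_{n=0}^3F(\lambda_0+i^n(\lambda-\lambda_0))$, gives
$$
\delta_1^4\leq(4\|u\|/s)^3\max_{\lambda\in[1,2]}|F(\lambda)| .
$$
This proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main2}]
Suppose that (R) holds but the Carleman property fails. By Lemma \ref{rows}, Lemmas \ref{current} and \ref{osc} apply. By (R), the sequence $(g_k(\eta))_k$ converges in norm for every $\eta$. So the closed sets
$$
\Xi_n:=\{\eta:\|g_k(\eta)-g_n(\eta)\|\leq\delta/4\text{ for all }k\geq n\}
$$
cover the compact metrizable space $\Xi$. By Baire's theorem, some $\Xi_n$ contains a nonempty open set $O$. Shrinking $O$, we may assume that $g_n(O)$ has diameter at most $\delta/4$. Then $g_k(O)$ has diameter at most $3\delta/4$ for all $k\geq n$.

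Fix $\eta\in O$. For large $k$, the set $O$ contains $\eta^{k,\lambda}$ for all $\lambda\in[1,2]$. This contradicts Lemma \ref{osc}.
\end{proof}

\begin{example}\label{magn}
There is a graph without the Carleman property on which $\widetilde L_{v,0}$ is essentially self-adjoint for every $v$. Let $X=\{3,4,\dots\}$, $m(x)=4^{-x}$ and $r(x)=\log\log x$, and define $b$ through
$$
a(x,y):=\frac1{(x-y)(r(x)-r(y))},\quad x\neq y.
$$
For fixed $x$ we have $a(x,y)=O(1/y)$. So this is a weighted graph, and (\ref{F}) holds.

Take $\varphi\in C_c^\infty(\IR)$ with $0\leq\varphi\leq1=\varphi(0)$, and put $\chi:=\varphi(r/R)$. Then
$$
a(x,y)(\chi(x)-\chi(y))=\frac1{R(x-y)}\int_0^1\varphi'\Big(\frac{\tau r(x)+(1-\tau)r(y)}R\Big)d\tau .
$$
Write $\varphi'$ as a Fourier integral. Since the matrix $1/(x-y)$ is bounded on $\ell^2$ by Hilbert's inequality, the displayed matrix has norm $O(1/R)$. By (\ref{comm}), every $\widetilde L_{v,0}$ is essentially self-adjoint.

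Now let $u(x):=1/(\sqrt x\log x)$, which lies in $\ell^2$, and let $W\supseteq\{4,\dots,7\}$ be finite. There is a power of two $n\geq4$ such that $W$ contains at least half of the integers in $[n,2n)$ and less than half of those in $[2n,4n)$. Let $h\in\{2,4,8,\dots,n\}$. Sliding a window of $h$ consecutive integers through $[n,4n)$, we find one which contains exactly $h/2$ points of $W$. So among the pairs $x\in W$, $y\notin W$ in $[n,4n)$, at least $h^2/4$ have $|x-y|<h$. As $\sum_{h>d}h^{-2}\leq\frac43d^{-2}$, summation over all these pairs gives
$$
\sum|x-y|^{-2}\geq\frac34\sum_h\frac{h^2/4}{h^2}=\frac3{16}\log_2n .
$$
On $[n,4n)$ we have $c_u(x,y)\geq(16|x-y|^2\log n)^{-1}$. Hence $P_u(W)$ is bounded from below by a positive absolute constant. But (\ref{carl}) would imply $\int_0^\infty P_u(\{\rho\leq R\})\,dR\leq\|u\|^2/2$. So the Carleman property fails.
\end{example}

\appendix

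\section{Cuts of bounded capacity}

Assume (\ref{F}) and fix $o\in X$. For $u\in\ell^2_+$ and finite $K$ put
$$
\gamma_u(K):=\inf\{P_u(W):W\text{ finite},\ K\cup\{o\}\subseteq W\},\qquad\gamma_u:=\gamma_u(\emptyset).
$$
We need an amplitude for which all cuts around $o$ are bounded from below, while suitable cuts arbitrarily far out are bounded from above. The difficulty is that capacities cannot be changed edge by edge, but only through the vertex function $u$.

\begin{thm}\label{thin}
Suppose that $\gamma_u>0$ for some $u\in\ell^2_+$. Then there are a strictly positive $u\in\ell^2$ with $\gamma_u\geq1$ and an exhaustion $(W_k)$ with $o\in W_1$ and $\sup_kP_u(W_k)<\infty$.
\end{thm}

\begin{proof}
By (\ref{F}), the function $u\mapsto P_u(W)$ is continuous on $\ell^2_+$ for finite $W$. So $u\mapsto\gamma_u(K)$ is finite and upper semicontinuous. In particular,
$$
\mathcal U:=\{u\in\ell^2_+:\gamma_u\geq1\}
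$$
is a nonempty closed subset of $\ell^2$. On a complete metric space, a real valued semicontinuous function is continuous outside a meagre set. We may thus fix $u\in\mathcal U$ at which all the functions $\mathcal U\ni u'\mapsto\gamma_{u'}(\{x\})$, $x\in X$, are continuous. Put
$$
\gamma:=\gamma_u,\qquad S:=\{x\in X:\gamma_u(\{x\})=\gamma\}\ni o .
$$
By (\ref{submod}) we have $\gamma_u(K\cup K')+\gamma\leq\gamma_u(K)+\gamma_u(K')$. Hence
\begin{align}\label{tight}
\gamma_u(K)=\gamma\quad\text{for all finite }K\subseteq S .
\end{align}
We claim that $P_u(S)<\gamma$. In Steps 1 to 3 we assume the contrary and derive a contradiction.\vspace{1mm}

Step 1: A separating set. Choose finite sets $K\subseteq S$ and $F\subseteq X\setminus S$ with $o\in K$ and $c_u(K,F)>3\gamma/4$. By (\ref{tight}) there is a finite $W_0\supseteq K$ with
$$
P_u(W_0)<\min\Big\{\tfrac54\gamma,\ \min_{x\in F}\gamma_u(\{x\})\Big\}.
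$$
In particular, $W_0\cap F=\emptyset$. The family $\mathcal Y$ of all sets which contain $K$ and are disjoint from $F$ is compact in $\{0,1\}^X$. Perimeters are lower semicontinuous on it by Fatou's lemma. Let $Y$ minimize $P_u$ on $\mathcal Y$, and put $\kappa:=P_u(Y)\leq P_u(W_0)$.

Every boundary edge of $Y\setminus W_0$ is a boundary edge of $Y$ or of $W_0$. The edges between $K$ and $F$ are boundary edges of both $Y$ and $W_0$, but not of $Y\setminus W_0$. Therefore
\begin{align}\label{small}
P_u(Y\setminus W_0)\leq P_u(Y)+P_u(W_0)-2c_u(K,F)<\gamma .
\end{align}

Step 2: Lowering $u$ outside $Y$. Let $0<\eps<\gamma/2$. For a finite set $E\supseteq F$ and $\lambda\in[0,1]$, let $u_\lambda$ be equal to $u$ on $Y\cup E$ and to $\lambda u$ elsewhere. Write $P_\lambda:=P_{u_\lambda}$.

As $E$ runs through an exhaustion, $P_0$ increases pointwise to $P_u$. So the open subsets $\{P_0>\kappa-\eps\}$ of $\mathcal Y$ increase and cover $\mathcal Y$. By compactness, we can fix $E$ with
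$$
P_0>\kappa-\eps\ \text{ on }\mathcal Y,\qquad\|1_{X\setminus E}u\|<\eps .
$$
Let $W\ni o$ be finite and disjoint from $F$. Then $W\cup Y\in\mathcal Y$, so (\ref{submod}) gives
$$
P_\lambda(W)\geq P_\lambda(W\cap Y)+P_\lambda(W\cup Y)-P_\lambda(Y)\geq P_\lambda(W\cap Y)-\eps .
$$
Among the boundary edges of $W\cap Y$, only those from $Y$ to $X\setminus(Y\cup E)$ are affected by $\lambda$. Their total $c_u$-capacity is at most $P_u(Y)-P_0(Y)<\eps$. Since $P_u(W\cap Y)\geq\gamma$, we conclude that
\begin{align}\label{avoid}
P_\lambda(W)\geq\gamma-2\eps\quad\text{for all }\lambda\in[0,1]\text{ and all finite }W\ni o\text{ with }W\cap F=\emptyset .
\end{align}

Step 3: Cuts which meet $F$. Put $\phi(\lambda):=\min_{x\in F}\gamma_{u_\lambda}(\{x\})$. For $0<\lambda\leq\lambda'\leq1$ we have $\phi(\lambda)\leq\phi(\lambda')\leq(\lambda'/\lambda)^2\phi(\lambda)$, so $\phi$ is continuous on $(0,1]$. Also $\phi(1)>\gamma$, because $F\cap S=\emptyset$.

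The finite set $W':=W_0\cup(E\setminus Y)$ contains $o$ and $F$. Its complement differs from $Y\setminus W_0$ only at vertices where $u_0$ vanishes. By (\ref{small}),
$$
P_0(W')=P_0(Y\setminus W_0)<\gamma .
$$
Hence $\phi(\lambda)\leq P_\lambda(W')<\gamma$ for small $\lambda>0$, and there is a $\lambda$ with $\phi(\lambda)=\gamma$. For this $\lambda$, (\ref{avoid}) gives $\gamma_{u_\lambda}\geq\gamma-2\eps$. Consequently,
$$
u^\eps:=\Big(\frac\gamma{\gamma-2\eps}\Big)^{1/2}u_\lambda\in\mathcal U,\qquad\min_{x\in F}\gamma_{u^\eps}(\{x\})=\frac{\gamma^2}{\gamma-2\eps}.
$$
As $\eps\to0$, we have $u^\eps\to u$ in $\ell^2$. By the choice of $u$, it follows that $\min_{x\in F}\gamma_u(\{x\})=\gamma$. This contradicts $F\cap S=\emptyset$, and proves $P_u(S)<\gamma$.\vspace{1mm}

Step 4: Conclusion. Put $u':=1_Su$. For finite $W\ni o$,
$$
P_{u'}(W)\geq P_u(W\cap S)-P_u(S)\geq\gamma-P_u(S)>0,
$$
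so $\gamma_{u'}>0$. Given a finite set $K$, use (\ref{tight}) to choose a finite $W\supseteq(K\cap S)\cup\{o\}$ with $P_u(W)\leq\gamma+1$. Then $P_{u'}(W\cup K)=P_{u'}(W)\leq\gamma+1$. Inductively, we obtain an exhaustion with $o\in W_1$ and $P_{u'}(W_k)\leq\gamma+1$.

Finally, choose a strictly positive $h\in\ell^2$ with $\sum_xh(x)\|a(x,\cdot)\|<\infty$. Passing from $u'$ to $u'+h$ does not decrease any capacity, and the total increase is at most
$$
2\|u'+h\|\sum_xh(x)\|a(x,\cdot)\|<\infty .
$$
A suitable multiple of $u'+h$ has all the asserted properties.
\end{proof}

\end{document}
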